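\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\N{\mathbb{N}}
\newcommand\K{\mathbb{K}}
\newcommand\Emin{E_{\mathrm{min}}}
\newcommand\Smin{S_{\mathrm{min}}}

\begin{document}

\title[A short proof for near-Schauder bases]
{A short proof of the Liu--Zheng characterization of near-Schauder bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Zheng proved that a Schauder frame is a near-Schauder basis
exactly when the kernel of its minimal-associated reconstruction
operator contains no copy of $c_0$, and that the excess then equals the
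dimension of this kernel. We give a short, self-contained proof. The
kernel consists of the expansions of zero. If it is finite dimensional,
linear algebra identifies the vectors that can be deleted to leave a
basis. If it is infinite dimensional, a single estimate on partial sums
exhibits a copy of $c_0$ in it. The proof applies to every sequence of
nonzero vectors in which all elements of the space can be expanded. We
also deduce Holub's theorem on Besselian frames.
\end{abstract}

\maketitle

\section{Introduction}

Frames for Hilbert spaces, introduced by Duffin and Schaeffer \cite{DS},
provide series expansions whose coefficients need not be unique. If
$(x_i)$ is a frame for $H$ with frame operator $F$, then (see \cite{Ch})
\begin{equation}\label{eq:hilbert}
x=\sum \langle x,F^{-1}x_i\rangle x_i\quad\text{for all }x\in H.
\end{equation}
Schauder frames \cite{CDOSZ,CHL,HL} carry this formula over to Banach
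spaces. In either setting one may ask when the redundancy is caused by
only finitely many vectors. Holub \cite{Ho} showed that a Hilbert frame
is a Riesz basis with finitely many vectors added if and only if it is
Besselian, and Casazza and Christensen \cite{CC} related the question to
the absence of $c_0$. For Schauder frames, Liu and Zheng
\cite[Theorem 4.1]{LZ} answered it in terms of the kernel of the
minimal-associated reconstruction operator. Their result is
Theorem \ref{th:main} below.

The only earlier proof known to us is the original one, which has two
parts. When the kernel is finite dimensional, a compactness argument
with convex combinations of block vectors shows that a tail of the frame
is a basic sequence, and this tail is then enlarged to a basis. When the
kernel is infinite dimensional, vectors in it are approximated by a
block basis and the principle of small perturbations is applied. The
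absence of $c_0$ then produces a divergent series, which further
estimates show to be convergent.

We shorten both parts. The first needs no estimate at all. A Schauder
basis is defined by existence and uniqueness of expansions, and two
expansions of the same vector differ by an element of the kernel, so the
question is one of linear algebra. For the second, we measure an
expansion of zero by its partial sums. These form a null sequence in the
space, with the supremum norm, so the $c_0$ estimate can be read off for
the kernel vectors themselves, without blocks or perturbations.

The ingredients are classical. Spaces of coefficients of convergent
series and of zero-series are standard in the theory of representation
systems; see Terekhin \cite{Te} and Czaja \cite{Cz}. Our kernel vectors
are selected by a gliding hump, as in \cite[Proposition 4.5]{LZ}, and we
estimate them as in the familiar proof that infinite dimensional closed
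subspaces of $c_0$ contain $c_0$ (see \cite[Chapter 2]{AK}). A dimension
count related to our Proposition \ref{pp:delete} is used in
\cite[Proposition 4.4]{LZ} to compute the excess, after the basis has
been found. The closest later argument is that of Beanland and Freeman
\cite[Section 3]{BF}. They use block sequences and a perturbation to
show that the kernel is $c_0$-saturated for certain other associated
spaces of a shrinking frame.

Section 2 fixes notation, and Section 3 describes the minimal-associated
space as a space of convergent series. Section 4 contains the theorem
and its proof. Section 5 treats Besselian frames.

\section{Preliminaries}

Throughout, $X$ is a Banach space over $\K=\mathbb{R}$ or $\mathbb{C}$,
and $c_{00}$ is the space of finitely supported scalar sequences. For a
finite set $\sigma\subset\N$ and a scalar sequence $a=(a_i)$, we put
\[R_\sigma a=(a_i)_{i\in\sigma}\in\K^\sigma.\]

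A sequence $(z_i)$ is a \emph{Schauder basis} of $X$ if each $x\in X$
has exactly one norm convergent expansion $x=\sum a_iz_i$. Nonzero
vectors $z_i$ for which $\|\sum_{i=1}^n a_iz_i\|$ is nondecreasing in
$n$, for every scalar sequence $(a_i)$, form a Schauder basis of their
closed linear span $[z_i]$; see \cite[Section 1.1]{AK}.

A Banach space \emph{contains a copy of $c_0$} if one of its subspaces
is isomorphic to $c_0$. This holds if there are vectors $u_k$ in the
space and constants $A,B>0$ with
\[A\max_k|t_k|\le\Big\|\sum t_ku_k\Big\|\le B\max_k|t_k|
\quad\text{for all }(t_k)\in c_{00}.\]

\section{The Minimal-associated Space and Near-Schauder Bases}

The definitions in this section are those of \cite{CDOSZ,CHL,LZ}.

\begin{definition}
A sequence $(x_i,f_i)_{i\in\N}$ in $X\times X^*$ is a \emph{Schauder
frame} of $X$ if $x=\sum_{i=1}^\infty f_i(x)x_i$ in norm for each
$x\in X$. As in \cite{LZ}, all the $x_i$ are assumed to be nonzero.
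\end{definition}

\begin{definition}
The \emph{minimal-associated sequence space} $\Emin$ of a Schauder frame
$(x_i,f_i)$ is the completion of $c_{00}$ under the norm
\[\|a\|_{\mathrm{min}}=\max_{m\le n}\Big\|\sum_{i=m}^n a_ix_i\Big\|.\]
By the criterion in Section 2, the unit vectors $(\hat e_i)$ form a
Schauder basis of $\Emin$. We identify $\sum a_i\hat e_i$ with the
sequence $a=(a_i)$. The \emph{minimal-associated reconstruction
operator} is the contraction
\[\Smin:\Emin\to X,\qquad \Smin a=\sum a_ix_i.\]
\end{definition}

For a scalar sequence $a$, write
\[s_n(a)=\sum_{i=1}^n a_ix_i\qquad\text{and}\qquad
\|a\|_s=\sup_{n\in\N}\|s_n(a)\|.\]
The next lemma only unwinds the definition; its first assertion is also
recorded in \cite[Lemma 3.6]{LZ}.

\begin{lemma}\label{lm:series}
A scalar sequence $a$ belongs to $\Emin$ if and only if $\sum a_ix_i$
converges. The operator $\Smin$ is onto, and
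\begin{equation}\label{eq:norms}
\|a\|_s\le\|a\|_{\mathrm{min}}\le 2\|a\|_s\quad\text{for all }a\in\Emin.
\end{equation}
\end{lemma}

\begin{proof}
For $p\le q$ we have
\[\Big\|\sum_{i=p}^q a_i\hat e_i\Big\|_{\mathrm{min}}
=\max_{p\le m\le n\le q}\Big\|\sum_{i=m}^n a_ix_i\Big\|,\]
so $\sum a_i\hat e_i$ is Cauchy exactly when $\sum a_ix_i$ is. In
particular, for each $x\in X$ the sequence $(f_i(x))$ lies in $\Emin$
and is mapped to $x$. Taking $p=1$ and letting $q\to\infty$ gives
$\|a\|_{\mathrm{min}}=\sup_{0\le m<n}\|s_n(a)-s_m(a)\|$, where $s_0=0$.
This implies \eqref{eq:norms}.
\end{proof}

\begin{definition}
The sequence $(x_i)$ is a \emph{near-Schauder basis} of $X$ if
$(x_i)_{i\notin\sigma}$ is a Schauder basis of $X$ for some finite
$\sigma\subset\N$. Its \emph{excess} is
$\mathrm{exc}(x_i)=\mathrm{card}\,\sigma$. Proposition \ref{pp:delete}
will show that this number does not depend on the choice of $\sigma$.
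\end{definition}

\section{Main Results}

\begin{theorem}[Liu and Zheng]\label{th:main}
For a Schauder frame $(x_i,f_i)$ of a Banach space $X$, the following
are equivalent:
\begin{enumerate}
\item[a)] $\ker\Smin$ contains no copy of $c_0$;
\item[b)] $\ker\Smin$ is finite dimensional;
\item[c)] $(x_i)$ is a near-Schauder basis of $X$.
\end{enumerate}
When they hold, $\mathrm{exc}(x_i)=\dim(\ker\Smin)$.
\end{theorem}

The version for the whole space $\Emin$, which is
\cite[Corollary 4.2]{LZ}, follows from it.

\begin{corollary}\label{cor:main}
For a Schauder frame $(x_i,f_i)$ of a Banach space $X$, the following
are equivalent:
\begin{enumerate}
\item[a)] $\Emin$ contains no copy of $c_0$;
\item[b)] $X$ contains no copy of $c_0$ and $\ker\Smin$ is finite
dimensional;
\item[c)] $X$ contains no copy of $c_0$ and $(x_i)$ is a near-Schauder
basis of $X$.
\end{enumerate}
When they hold, $\mathrm{exc}(x_i)=\dim(\ker\Smin)$.
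\end{corollary}

The proof rests on two propositions. In the rest of this section
$K=\ker\Smin$, a closed subspace of $\Emin$. By Lemma \ref{lm:series},
it consists of all scalar sequences $u$ with $s_n(u)\to0$.

\begin{proposition}\label{pp:delete}
Let $\sigma\subset\N$ be finite. Then $(x_i)_{i\notin\sigma}$ is a
Schauder basis of $X$ if and only if $R_\sigma:K\to\K^\sigma$ is
bijective.
\end{proposition}

\begin{proof}
Let $a\in\Emin$. The expansions of $\Smin a$ in $(x_i)$ have as their
coefficients exactly the sequences $a-u$ with $u\in K$, and $a-u$
vanishes on $\sigma$ precisely when $R_\sigma u=R_\sigma a$. So
$\Smin a$ has exactly one expansion in $(x_i)_{i\notin\sigma}$ if and
only if $R_\sigma a$ has exactly one preimage in $K$. As $a$ runs
through $\Emin$, the vector $\Smin a$ runs through all of $X$, and
$R_\sigma a$ runs through all of $\K^\sigma$.
\end{proof}

\begin{proposition}\label{pp:c0}
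If $K$ is infinite dimensional, then it contains a copy of $c_0$.
\end{proposition}

\begin{proof}
Put $n_0=0$. Given $n_{k-1}$, use $\dim K=\infty$ to choose $u_k\in K$
with $\|u_k\|_s=1$ whose first $n_{k-1}$ coordinates vanish. Since
$s_n(u_k)\to0$, we can choose $n_k>n_{k-1}$ with
$\|s_n(u_k)\|\le4^{-k}$ for all $n>n_k$. The intervals
$I_k=\{n_{k-1}+1,\dots,n_k\}$ partition $\N$, and
\[\|s_n(u_k)\|\le 4^{-k}\ \text{ for }n\notin I_k,
\qquad\text{hence}\qquad \max_{n\in I_k}\|s_n(u_k)\|=1.\]

Let $(t_j)\in c_{00}$, $M=\max_j|t_j|$ and $u=\sum t_ju_j$. For
$n\in I_k$,
\[\|s_n(u)-t_ks_n(u_k)\|\le M\sum_{j\ne k}4^{-j}\le\frac M3.\]
Thus $\max_{n\in I_k}\|s_n(u)\|$ differs from $|t_k|$ by at most $M/3$.
Taking the supremum over $k$, we see that $\|u\|_s$ differs from $M$ by
at most $M/3$. By \eqref{eq:norms},
\[\frac23\max_j|t_j|\le\Big\|\sum t_ju_j\Big\|_{\mathrm{min}}
\le\frac83\max_j|t_j|.\qedhere\]
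\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{pp:c0} gives a)$\Rightarrow$b), and b)$\Rightarrow$a)
is obvious.

Assume b). The coordinate functionals $u\mapsto u_i$ separate the points
of the finite dimensional space $K$, so they span $K^*$. Choose
$\sigma\subset\N$ so that those indexed by $\sigma$ form a basis of
$K^*$ (take $\sigma=\emptyset$ if $K=\{0\}$). Then
$R_\sigma:K\to\K^\sigma$ is bijective, and Proposition \ref{pp:delete}
gives c).

Conversely, suppose that $\sigma$ is finite and $(x_i)_{i\notin\sigma}$
is a Schauder basis of $X$. Then $\dim K=\mathrm{card}\,\sigma$ by
Proposition \ref{pp:delete}. This proves both b) and the formula for the
excess.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By Theorem \ref{th:main}, each of the three conditions implies that $K$
is finite dimensional and that $(x_i)_{i\notin\sigma}$ is a Schauder
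basis of $X$ for some finite $\sigma$ with
$\mathrm{card}\,\sigma=\dim K$. It remains to show that $\Emin$ then
contains a copy of $c_0$ if and only if $X$ does.

The operator $\Smin$ maps the closed, finite codimensional subspace
$Y=\{a\in\Emin:R_\sigma a=0\}$ bijectively onto $X$. By the open mapping
theorem, $Y$ is isomorphic to $X$. A copy of $c_0$ in $X$ therefore
gives one in $\Emin$. Conversely, a copy of $c_0$ in $\Emin$ meets $Y$
in a closed subspace of finite codimension in that copy, and every
closed subspace of finite codimension in $c_0$ is isomorphic to $c_0$.
\end{proof}

\begin{remark}
The functionals $f_i$ were used only to see that $\Smin$ is onto. Hence
Theorem \ref{th:main} and Corollary \ref{cor:main} hold, with the same
proofs, for every sequence $(x_i)$ of nonzero vectors such that each
$x\in X$ is the sum of some series $\sum a_ix_i$.
\end{remark}

In the example of \cite[Example 4.6]{LZ}, partial sums identify the
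entire kernel.

\begin{example}
Let $(z_k)$ be a normalized Schauder basis of $X$ with coordinate
functionals $(z_k^*)$. Put $x_{2k-1}=x_{2k}=z_k$ and
$f_{2k-1}=f_{2k}=z_k^*/2$. If $u\in K$, uniqueness of expansions in
$(z_k)$ forces $u_{2k}=-u_{2k-1}$ for all $k$. For any sequence $u$
satisfying these relations,
\[s_{2k}(u)=0\qquad\text{and}\qquad s_{2k-1}(u)=u_{2k-1}z_k.\]
Hence $u\mapsto(u_{2k-1})_k$ is an isometry of $(K,\|\cdot\|_s)$ onto
$c_0$.
\end{example}

\section{Application to Besselian Frames and Near-Riesz Bases}

Let $(x_i)$ be a frame of nonzero vectors for a Hilbert space $H$. By
\eqref{eq:hilbert} it gives rise to a Schauder frame. Its
\emph{pre-frame operator} $S:\ell_2\to H$, $Sa=\sum a_ix_i$, is well
defined and bounded \cite{Ch}.

\begin{definition}[\cite{Ho}]
The frame $(x_i)$ is \emph{Besselian} if $\sum a_ix_i$ converges only
for $a\in\ell_2$. It is a \emph{near-Riesz basis} if, for some finite
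$\sigma\subset\N$, the sequence $(x_i)_{i\notin\sigma}$ is a Riesz basis
of $H$, that is, the image of an orthonormal basis under an isomorphism.
\end{definition}

As Liu and Zheng observed, their theorem contains that of Holub.

\begin{corollary}[Holub]
The frame $(x_i)$ is a near-Riesz basis if and only if it is Besselian.
In that case $\mathrm{exc}(x_i)=\dim(\ker S)$.
\end{corollary}

\begin{proof}
A convergent expansion in a Riesz basis has square summable
coefficients, so a near-Riesz basis is Besselian.

Conversely, let $(x_i)$ be Besselian. By Lemma \ref{lm:series},
$\Emin=\ell_2$ as sets, and $\Smin=S$. Since
$\|a\|_{\mathrm{min}}\le\|S\|\,\|a\|_2$, the open mapping theorem shows
that the two norms are equivalent. Thus $\ker\Smin$ contains no copy of
$c_0$. Theorem \ref{th:main} provides a finite set $\sigma$ of
cardinality $\dim(\ker S)$ such that $(x_i)_{i\notin\sigma}$ is a
Schauder basis of $H$. Then $S$ is a bounded bijection from
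$\ell_2(\N\setminus\sigma)$ onto $H$, so this basis is a Riesz basis.
\end{proof}

\begin{thebibliography}{CDOSZ}

\bibitem[AK]{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach
Space Theory}, Graduate Texts in Mathematics 233, Springer, 2006.

\bibitem[BF]{BF} K. Beanland and D. Freeman, \emph{Shrinking Schauder
frames and their associated bases}, arXiv:2205.09783.

\bibitem[CC]{CC} P. G. Casazza and O. Christensen, \emph{Hilbert space
frames containing a Riesz basis and Banach spaces which have no subspace
isomorphic to $c_0$}, J. Math. Anal. Appl. \textbf{202} (1996),
940--950.

\bibitem[CDOSZ]{CDOSZ} P. G. Casazza, S. J. Dilworth, E. Odell,
Th. Schlumprecht and A. Zs\'ak, \emph{Coefficient quantization for
frames in Banach spaces}, J. Math. Anal. Appl. \textbf{348} (2008),
66--86.

\bibitem[CHL]{CHL} P. G. Casazza, D. Han and D. R. Larson, \emph{Frames
for Banach spaces}, Contemp. Math. \textbf{247} (1999), 149--182.

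\bibitem[Ch]{Ch} O. Christensen, \emph{An Introduction to Frames and
Riesz Bases}, Birkh\"auser, 2003.

\bibitem[Cz]{Cz} W. Czaja, \emph{Remarks on Naimark's duality},
arXiv:math/0410348.

\bibitem[DS]{DS} R. J. Duffin and A. C. Schaeffer, \emph{A class of
nonharmonic Fourier series}, Trans. Amer. Math. Soc. \textbf{72} (1952),
341--366.

\bibitem[HL]{HL} D. Han and D. R. Larson, \emph{Frames, bases and group
representations}, Mem. Amer. Math. Soc. \textbf{147} (2000), no. 697.

\bibitem[Ho]{Ho} J. R. Holub, \emph{Pre-frame operators, Besselian
frames, and near-Riesz bases in Hilbert spaces}, Proc. Amer. Math. Soc.
\textbf{122} (1994), 779--785.

\bibitem[LZ]{LZ} R. Liu and B. Zheng, \emph{A characterization of
Schauder frames which are near-Schauder bases}, J. Fourier Anal. Appl.
\textbf{16} (2010), 791--803. Statement numbers refer to
arXiv:1002.3851.

\bibitem[Te]{Te} P. A. Terekhin, \emph{Representation systems and
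projections of bases}, Math. Notes \textbf{75} (2004), 881--884.

\end{thebibliography}

\end{document}
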